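\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{mathpazo}

\newtheorem{prop}{PROPOSITION}
\newtheorem{assumption}{ASSUMPTION}
\newtheorem{define}{DEFINITION}
\newtheorem{lemma}{LEMMA}
\theoremstyle{definition}
\newtheorem{example}{EXAMPLE}

\newcommand{\bs}{\boldsymbol}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bfseries Existence of Equilibrium in Vertical Markets\\
with Bilateral Bargaining and Logit Demand\par}
\vspace{0.6em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Suppliers and retailers negotiate wholesale prices knowing that these prices will shape competition for consumers. The standard model of this process, the Nash-in-Nash model of Horn and Wolinsky, is estimated and simulated from its first-order conditions. With discrete-choice demand and a general network of contracts, it has not been known whether an equilibrium exists, or whether those conditions describe one. We prove both statements for logit demand and for nested logit demand with retailer nests. The result holds for any number of multi-product firms, any pattern of substitute or complementary inputs, and any interior bargaining weights, with no bound on market shares. It also holds when suppliers post their prices. Bargaining sets need not be convex, and the proof rests instead on a global bound on a supplier's profit in terms of the logarithm of its retailer's profit. We also show that equilibria can be multiple, and that existence can fail when one wholesale price covers two markets.

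\vspace{0.25em}
\noindent\textbf{Keywords:} Nash-in-Nash bargaining; Vertical relations; Equilibrium existence; Logit demand.

\vspace{0.25em}
\noindent\textbf{JEL codes:} C62, C78, D43, L13, L14.
\end{abstract}

\section{Introduction}

Wholesale prices in many industries are negotiated between suppliers and retailers that each deal with several partners. These prices become the retailers' marginal costs, so the parties to a negotiation must anticipate how their agreement will change competition downstream. In the Nash-in-Nash model of \citet{hw}, each contract maximizes a bilateral Nash product given all other contracts, and downstream firms then compete. This model and its take-it-or-leave-it counterpart have been used to study groceries \citep{sudhir,vb}, multichannel television \citep{cy}, and vertical integration \citep{panhans}; \citet{lwy} survey the field. Applications work with first-order conditions. That an equilibrium exists, and that a solution of those conditions is one, is typically assumed or checked numerically.

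The existence problem is harder here than in ordinary price competition, because the demand facing a supplier is itself the outcome of an oligopoly game. A change in one wholesale price is passed through at a rate that depends on the retailer's share. It moves every rival retailer's prices, and it diverts sales to other outlets of the same supplier. The set of payoffs available to a bargaining pair can therefore fail to be convex, even with plain logit demand and two retailers. The usual argument for convex-valued best responses is then unavailable.

Earlier existence results avoid this difficulty through linear demand, special market structures, or transfers that leave marginal costs unchanged. In this paper, we resolve it for logit demand and for nested logit demand in which consumers choose a retailer and then a product. We show that a pure-strategy equilibrium always exists and that the first-order conditions, together with positive gains from trade, characterize the set of equilibria. The numbers of firms and products, their qualities and costs, the network of contracts, and the pair-specific bargaining weights are unrestricted. To our knowledge, this is the first existence result for the model with discrete-choice demand on a general network.

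The argument has two steps. First, we consider wholesale prices at which a supplier would not gain from a marginal cut in any of its own prices. At such a point, each of its bargaining frontiers lies below its tangent once the retailer's profit is measured in logarithms. This is enough for a stationary point of the Nash product to be a global maximum. Second, we solve a truncated version of the first-order conditions by a fixed-point argument. The truncation ensures that the solution has the property required in the first step. Single-peakedness at other wholesale prices is never needed.

The same bound gives a subgame-perfect equilibrium of the double-marginalization game in which suppliers post prices. It also justifies the usual recovery of wholesale margins from data: when disagreement removes a product, the first-order conditions have exactly one solution at any observed shares, and that solution is an equilibrium of the fitted model. Two examples mark the limits of these results. Equilibrium is not always unique, and it may not exist if a single wholesale price applies to two logit markets.

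Our results relate to two strands of literature. The first studies vertical contracting. With per-unit prices, \citet{hw}, \citet{dw}, and \citet{iv} solve bargaining models with linear demand and either one supplier or two symmetric suppliers. \citet{fh} establish existence for posted prices in general supply networks under an affine demand system. \citet{cgl} provide a non-cooperative foundation for Nash-in-Nash payoffs with lump-sum transfers, and \citet{rv} analyze secret nonlinear tariffs, which turn out to be cost-based. \citet{schutz} shows that pure-strategy equilibria can fail to exist under public two-part tariffs. We treat public per-unit prices with asymmetric firms and logit demand.

The second strand studies price equilibrium with a single tier of firms. \citet{cn} prove existence for single-product firms using quasi-concavity, a property that multi-product logit profits lack in prices \citep{hm}. The common-markup property and the aggregative structure of logit and nested logit pricing are developed by \citet{adp}, \citet{lh}, and \citet{ns}. We use these known facts for the retail stage, and we follow \citet{ns} in seeking sufficiency of first-order conditions in place of quasi-concavity. Their theory does not apply to the wholesale stage, where derived demand violates independence of irrelevant alternatives and the objective is a Nash product.

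Section~\ref{sec:model} sets out the model and Section~\ref{sec:structure} derives the bound. Section~\ref{sec:existence} gives the existence and identification results, Section~\ref{sec:limits} presents the two examples, and Section~\ref{sec:conclusions} concludes. The propositions are proved in the Appendix.

\section{Model\label{sec:model}}

There are finitely many suppliers, indexed by $f$, and finitely many retailers, indexed by $r$ or $q$. Retailer $r$ sells a finite nonempty set of products $\mathcal J_r$, and these sets are disjoint. Let $\mathcal J_{fr}\subseteq\mathcal J_r$ collect the products of $r$ that use an input from $f$. A product may use any number of inputs, including none. We call $(f,r)$ a \textit{contract} if $\mathcal J_{fr}\neq\emptyset$. Contracts are negotiated in the first stage. In the second stage, retailers observe the outcomes and set prices.

\subsection{Demand}

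Marginal costs are constant. We normalize market size to one and the price coefficient to $-1$. Let $v_j\in\mathbb R$ be the quality of product $j$ net of all production costs. The \textit{fee} $w_{fj}\in\mathbb R$ is supplier $f$'s wholesale price net of its marginal cost, with $w_{fj}=0$ if $j$ does not use $f$'s input. If $\mu_j$ is the retail margin, the mean utility of product $j$ is $\delta_j=v_j-\sum_f w_{fj}-\mu_j$. For $j\in\mathcal J_r$, its market share is
\begin{equation}\label{eq:demand}
s_j=S_r\,e^{(\delta_j-I_r)/\lambda_r},\qquad
S_r=\frac{e^{I_r}}{1+\sum_q e^{I_q}},\qquad
I_r=\lambda_r\ln\sum_{k\in\mathcal J_r}e^{\delta_k/\lambda_r},
\end{equation}
where $\lambda_r\in(0,1]$. The plain logit model has $\lambda_r=1$ for all $r$. The outside share is $S_0=1-\sum_r S_r$.

We use one elementary property of this system repeatedly. Suppose a firm charges margins $z_j$ on some products of retailer $r$, whose mean utilities would otherwise be $y_j$. Define the \textit{uniform equivalent} $\bar z$ by $\sum_j e^{(y_j-z_j)/\lambda_r}=\sum_j e^{(y_j-\bar z)/\lambda_r}$. Replacing every $z_j$ by $\bar z$ changes neither $I_r$ nor the combined sales of these products. Let $\bs p$ and $\bs p^{\circ}$ be the probability vectors proportional to $e^{(y_j-z_j)/\lambda_r}$ and $e^{y_j/\lambda_r}$. The average margin is
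\begin{equation}\label{eq:uniform}
\sum_j p_jz_j=\bar z-\lambda_r\sum_j p_j\ln(p_j/p_j^{\circ})\le\bar z,
\end{equation}
with equality only if all $z_j$ coincide.

\subsection{Price competition}

Define retailer $r$'s inclusive value at zero retail margins,
\[
V_r\equiv\lambda_r\ln\sum_{j\in\mathcal J_r}\exp\Big\{\big(v_j-\textstyle\sum_f w_{fj}\big)/\lambda_r\Big\},
\]
and the functions
\[
\phi(S)\equiv\frac1{1-S},\qquad
\tau(S)\equiv\frac{1}{1+S\phi(S)^2}=\frac{(1-S)^2}{1-S+S^2}.
\]
We write $\phi_r\equiv\phi(S_r)$, $\tau_r\equiv\tau(S_r)$, and $\omega_r\equiv\tau_rS_r/(S_0+\sum_q\tau_qS_q)$. Proposition~\ref{prop:retail} collects the known properties of the retail stage \citep[see][]{lh,ns}.

\begin{prop}\label{prop:retail}
For any fees, the retail pricing game has a unique pure-strategy equilibrium. Retailer $r$ charges the margin $\phi_r$ on all its products and earns $\pi_r=S_r\phi_r=\phi_r-1$. Shares are the unique solution of
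\begin{equation}\label{eq:retail}
\ln S_r+\phi(S_r)=V_r+\ln S_0\quad\text{for all }r,\qquad S_0+\sum_rS_r=1.
\end{equation}
They extend continuously to $V_r=-\infty$, where $S_r=0$, and satisfy
\begin{equation}\label{eq:derivs}
\frac{\partial S_q}{\partial V_r}=\tau_qS_q\big(\mathbf 1\{q=r\}-\omega_r\big),\qquad
\frac{\partial\ln S_0}{\partial V_r}=-\omega_r.\qquad\blacksquare
\end{equation}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:retail}.

\medskip

\noindent Supplier $f$'s profit is $\Pi_f=\sum_rS_rm_{fr}$, where $m_{fr}\equiv\sum_{j\in\mathcal J_{fr}}w_{fj}s_j/S_r$ is its earnings per unit sold by $r$. Because retail margins are common within a retailer, $m_{fr}$ depends only on the fees that $r$ pays. The same is true of the within-retailer share $\sigma_{fr}\equiv\sum_{j\in\mathcal J_{fr}}s_j/S_r$.

\subsection{Bargaining game}

\begin{assumption}\label{ass:disagreement}
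If $f$ and $r$ disagree, then:
\begin{itemize}
\item[a.] Retailer $r$ pays no fees to $f$, and the net quality $v_j$ of each $j\in\mathcal J_{fr}$ falls by $d_{fj}\in(0,\infty]$. If $d_{fj}=\infty$, the product is withdrawn.
\item[b.] All other contracts remain in force.
\item[c.] Retailers observe the disagreement before setting prices. \qquad$\blacksquare$
\end{itemize}
\end{assumption}

\noindent We maintain Assumption~\ref{ass:disagreement} throughout. A superscript $\dd$ denotes values under disagreement on the contract being discussed. The upstream and downstream gains from trade are $G^U_{fr}\equiv\Pi_f-\Pi_f^{\dd}$ and $G^D_{fr}\equiv\pi_r-\pi_r^{\dd}$. The disagreement payoffs do not depend on the fees of contract $(f,r)$. Let $b_{fr}\in(0,1)$ be the supplier's bargaining weight.

\begin{define}\label{def:nin}
\textbf{Nash-in-Nash equilibrium.} A profile of fees is a Nash-in-Nash equilibrium if, for every contract $(f,r)$ and given the fees of all other contracts, the vector $(w_{fj}:j\in\mathcal J_{fr})$ maximizes
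\[
\big(G^U_{fr}\big)^{b_{fr}}\big(G^D_{fr}\big)^{1-b_{fr}}
\quad\text{subject to}\quad G^U_{fr}\ge0,\;\;G^D_{fr}\ge0.\qquad\blacksquare
\]
\end{define}

\subsection{Special cases in the literature}

If each product has one supplier and $d_{fj}=\infty$, the model describes manufacturers selling through overlapping sets of retailers, as in \citet{vb} and \citet{dw}. A common supplier and a set of exclusive pairs, the structures in \citet{hw}, are particular networks of this kind. If products use several inputs and $d_{fj}$ is finite, the model describes distributors selling fixed bundles of channels, which is the contracting structure in \citet{cy}.

The model excludes random coefficients, nests that cut across retailers, and vertical integration. It also differs in timing from \citet{dkv} and \citet{holee}, where negotiators hold retail prices fixed.

\section{Structure of the existence problem\label{sec:structure}}

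\subsection{First-order conditions}

We call fees \textit{uniform} if $w_{fj}$ takes a common value $w_{fr}$ within each contract. For any vector $\bs y$ indexed by retailers, define
\[
\Lambda(\bs y)\equiv\sum_q\omega_qy_q,\qquad
\eta_r(\bs y)\equiv\tau_rS_r\big[y_r-\Lambda(\bs y)\big].
\]
Equation~\eqref{eq:derivs} and the definition of $\omega_r$ give
\begin{equation}\label{eq:eta}
\eta_r(\bs y)=\sum_qy_q\frac{\partial S_q}{\partial V_r},\qquad
\sum_r\eta_r(\bs y)=S_0\Lambda(\bs y),\qquad
\sum_r\omega_r\le1-S_0.
\end{equation}
Under uniform fees, $m_{fr}=\sigma_{fr}w_{fr}$, $\partial V_r/\partial w_{fr}=-\sigma_{fr}$, and $\partial m_{fr}/\partial w_{fr}=\sigma_{fr}\kappa_{fr}$, where
\[
\kappa_{fr}\equiv1-w_{fr}(1-\sigma_{fr})/\lambda_r.
\]
Writing $\bs m_f\equiv(m_{fq})_q$, we obtain $\partial\Pi_f/\partial w_{fr}=\sigma_{fr}N_{fr}$ and $\partial\pi_r/\partial w_{fr}=-\sigma_{fr}\psi_r$, with
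\begin{equation}\label{eq:N}
N_{fr}\equiv\kappa_{fr}S_r-\eta_r(\bs m_f),\qquad
\psi_r\equiv\phi_r^2\tau_rS_r(1-\omega_r)>0.
\end{equation}
The first-order condition of contract $(f,r)$ is therefore
\begin{equation}\label{eq:foc}
b_{fr}\,N_{fr}\,G^D_{fr}=(1-b_{fr})\,\psi_r\,G^U_{fr}.
\end{equation}

\subsection{Failure of convexity}

If the supplier's profit were concave in the retailer's profit along the bargaining frontier, equation~\eqref{eq:foc} would characterize the maximum of the Nash product. Concavity fails even with a single contract.

\begin{example}[\textbf{A non-convex bargaining set}]\label{ex:nonconvex}
There are two single-product retailers. Retailer 1 pays a fee $w$ for an indispensable input, and retailer 2 needs none. Subtracting their equations in~\eqref{eq:retail} gives
\[
w=v_1-v_2-\ln(S_1/S_2)-\phi(S_1)+\phi(S_2),\qquad
S_2+e^{-v_2}S_2e^{\phi(S_2)}=1-S_1.
\]
Let $v_2\to\infty$ with $v_1-v_2$ fixed. Then $S_2\to1-S_1$, and the supplier's profit $\Pi=wS_1$, as a function of $\pi=S_1/(1-S_1)$, converges together with its derivatives to
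\[
\Pi(\pi)=1-\pi+\frac{\pi}{1+\pi}\,(v_1-v_2-\ln\pi),
\qquad\text{for which}\qquad
\Pi''=\frac{1-\pi-2\Pi}{\pi(1+\pi)^2}.
\]
Choose $v_1-v_2$ so that this curve passes through $(\pi,\Pi)=(1/4,1/4)$. Both parties gain from trade there, and the frontier is decreasing and strictly convex. The same holds for large finite $v_2$. \qquad$\blacksquare$
\end{example}

\subsection{A global bound on the supplier's profit}

In Example~\ref{ex:nonconvex}, convexity comes from the response of a large rival retailer. Proposition~\ref{prop:bound} controls all such responses at once. A tilde denotes values after a change in fees.

\begin{prop}\label{prop:bound}
Suppose supplier $f$'s fees are uniform and nonnegative. Let $\mathcal D$ be a set of its retailers, let $\bs c\ge\bs0$, and write $\eta_q\equiv\eta_q(\bs m_f+\bs c)$. Suppose that $\eta_q=\kappa_{fq}S_q$ for $q\in\mathcal D$ and $\eta_q\le S_q$ for $q\notin\mathcal D$. Then $1-S_q+\eta_q>0$ for every $q$, and any change in $f$'s fees at the retailers in $\mathcal D$, uniform or not, satisfies
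\begin{equation}\label{eq:bound}
\widetilde\Pi_f-\Pi_f+\sum_qc_q(\widetilde S_q-S_q)\;\le\;-\sum_q(1-S_q+\eta_q)\,B_q,
\end{equation}
where $B_q\equiv\phi_q^2\,\widetilde\phi_q\,(\widetilde S_q-S_q)^2\ge0$. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:bound}.

\medskip

\noindent The vector $\bs c$ acts as a subsidy to the supplier on each retailer's total sales. In a negotiation with $r$, we choose the subsidy on $r$'s sales that makes the current fee stationary for the supplier. The curvature term in~\eqref{eq:bound} then yields the following substitute for convexity.

\begin{prop}\label{prop:frontier}
Suppose supplier $f$'s fees are uniform and nonnegative, and $N_{fq}\ge0$ for each of its contracts. Then any change in the fees of one contract $(f,r)$ satisfies
\begin{equation}\label{eq:frontier}
\widetilde\Pi_f-\Pi_f\;\le\;-\frac{N_{fr}}{\psi_r}\;\pi_r\ln\frac{\widetilde\pi_r}{\pi_r}.\qquad\blacksquare
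\end{equation}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:frontier}.

\medskip

\noindent The right-hand side of~\eqref{eq:frontier} is the tangent to the frontier in the coordinates $(\ln\pi_r,\Pi_f)$. The hypothesis involves all of the supplier's contracts. It holds whenever they all satisfy~\eqref{eq:foc} with positive gains.

\section{Existence and identification\label{sec:existence}}

\subsection{First step: Sufficiency of the first-order conditions}

\begin{prop}\label{prop:foc}
A profile of fees is a Nash-in-Nash equilibrium if and only if it is uniform and every contract satisfies $G^U_{fr}>0$, $G^D_{fr}>0$, and equation~\eqref{eq:foc}. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:foc}.

\medskip

\noindent A researcher who has solved~\eqref{eq:foc} with positive gains thus has no second-order conditions or large deviations to check. Since equilibrium fees are uniform, they also form an equilibrium when each contract is restricted to a single fee.

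\subsection{Second step: Existence}

To find a solution with positive gains, we replace $G^U_{fr}$ and $G^D_{fr}$ in~\eqref{eq:foc} by their positive parts. The truncated system has a solution at which every $N_{fr}$ is nonnegative. Proposition~\ref{prop:frontier} then shows that the truncation does not bind. This gives our main result.

\begin{prop}\label{prop:existence}
A Nash-in-Nash equilibrium exists for every network $\{\mathcal J_{fr}\}$ and all parameters $v_j\in\mathbb R$, $\lambda_r\in(0,1]$, $d_{fj}\in(0,\infty]$, and $b_{fr}\in(0,1)$. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:existence}.

\subsection{Posted wholesale prices}

In the double-marginalization game, suppliers simultaneously post all their fees and retailers then set prices. A supplier may now deviate at all of its retailers at once. Proposition~\ref{prop:bound} with $\bs c=\bs0$ covers these deviations.

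\begin{prop}\label{prop:posted}
For every network and all $v_j\in\mathbb R$ and $\lambda_r\in(0,1]$, the posted-price game has a subgame-perfect equilibrium in pure strategies. A profile of fees is part of such an equilibrium if and only if it is uniform and $N_{fr}=0$ for every contract. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:posted}.

\subsection{Identification of wholesale margins}

Wholesale prices are often unobserved. Researchers then invert demand as in \citet{berry} and solve the first-order conditions for the margins. The next result shows that this procedure always returns an equilibrium.

\begin{prop}\label{prop:inversion}
Fix the network, the nesting parameters, and the bargaining weights, and let $d_{fj}=\infty$ for all inputs. For any positive shares $\bs s$ with $\sum_js_j<1$, equations~\eqref{eq:foc} form a nonsingular linear system in the uniform fees. Its solution, together with
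\begin{equation}\label{eq:v}
v_j=\sum_fw_{fj}+\phi_r+\ln(S_r/S_0)+\lambda_r\ln(s_j/S_r),\qquad j\in\mathcal J_r,
\end{equation}
is the unique pair $(\bs w,\bs v)$ such that $\bs w$ is a Nash-in-Nash equilibrium under $\bs v$ with shares $\bs s$. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{app:inversion}.

\medskip

\noindent Every vector of bargaining weights therefore rationalizes any observed shares. The requirement of global optimality supplies no bounds on these weights, and their identification must come from information on costs or wholesale prices.

\section{Limits of the results\label{sec:limits}}

\subsection{Multiple equilibria}

Proposition~\ref{prop:inversion} maps shares into net qualities. This map need not be one-to-one.

\begin{example}[\textbf{Failure of uniqueness}]\label{ex:multiple}
There are three single-product retailers and three groups of $K$ suppliers. Each supplier in group $g\in\{1,2,3\}$ provides an indispensable input to every retailer $r$ with $|r-g|\le1$. Its bargaining weight is $1/3$ with retailer $g$ and $\beta$ with the others. We show that equilibrium is not unique for small $\beta>0$, large $K$, and some $\bs v$.

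Consider one supplier, with weights $b_r$ and fees $w_r$ at the retailers it serves. Here $\sigma_{fr}=\kappa_{fr}=1$ and $G^D_{fr}=S_r\phi_r$. Dividing~\eqref{eq:foc} by $\tau_rS_r^2\phi_r$ gives
\[
b_r\Big[\frac1{\tau_r}-w_r+\sum_q\omega_qw_q\Big]
=(1-b_r)\,\phi_r(1-\omega_r)\Big[w_r-\sum_{q\ne r}D_{rq}w_q\Big],
\]
where sums run over the retailers served and $D_{rq}\equiv(S_q^{\dd}-S_q)/S_r$. The disagreement shares solve
\[
S_q^{\dd}e^{\phi(S_q^{\dd})}\Big/\Big(1-\sum_{p\ne r}S_p^{\dd}\Big)=S_qe^{\phi(S_q)}/S_0,\qquad q\ne r.
\]
By the implicit function theorem they are analytic in $\bs S=(S_1,S_2,S_3)$ near $\bs0$. The difference $S_q^{\dd}-S_q$ vanishes when $S_q=0$ or $S_r=0$, and its leading term is $S_qS_r$. Hence $D_{rq}$ is analytic near $\bs0$. Up to second-order terms, $D_{rq}=S_q$, $\omega_q=S_q$, $1/\tau_r=1+S_r$, and $\phi_r(1-\omega_r)=1$. The fees are thus analytic in $\bs S$ and the weights near $\bs S=\bs0$, with
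\[
w_r=b_r+b_r^2S_r+\sum_qb_qS_q+O(\|\bs S\|^2).
\]

Let $W_r(\bs S)$ be the sum of the fees that $r$ pays to one supplier from each group serving it. At $\bs S=\bs0$ and $\beta=0$,
\[
\nabla\bs W=\frac19\begin{pmatrix}4&3&0\\3&4&3\\0&3&4\end{pmatrix},\qquad
\det\nabla\bs W=-\frac{8}{729}.
\]
By continuity, $\det\nabla\bs W(\bs S^*)<0$ for some $\beta>0$ and some interior $\bs S^*$. By Proposition~\ref{prop:inversion}, the equilibrium shares under $\bs v$ are the preimages of $\bs v$ under the smooth map
\[
\bs S\longmapsto\big(KW_r(\bs S)+\phi(S_r)+\ln(S_r/S_0)\big)_{r=1,2,3}
\]
on the open simplex. For large $K$, its Jacobian determinant is negative at $\bs S^*$. For that same $K$, the Jacobian at $(\epsilon,\epsilon,\epsilon)$ is $\epsilon^{-1}I+O(1)$, whose determinant is positive for small $\epsilon$. A continuous injection of a connected open subset of $\mathbb R^3$ into $\mathbb R^3$ has constant local degree. The map is therefore not injective, and some $\bs v$ has two equilibria with different shares. \qquad$\blacksquare$
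\end{example}

\subsection{One fee for several markets}

Contracts sometimes specify a national fee while retail prices vary locally. Proposition~\ref{prop:existence} does not extend to this setting, whatever the common bargaining weight. The reason is the conflict between captive and contested consumers familiar from \citet{varian}.

\begin{example}[\textbf{Failure of existence with two markets}]\label{ex:twomarkets}
Fix $b\in(0,1)$. One retailer sets separate prices in two plain logit markets: a captive market of size $b$ and a contested market of size one. Supplier 1's product is sold in both, and supplier 2's only in the contested market. Every net quality equals $L$, and disagreement removes the product. Supplier $i$ has weight $b$ and a single fee $Lx_i$. Payoffs are summed over markets. We show that no equilibrium exists for large $L$.

Suppose equilibria exist along a sequence $L\to\infty$. Nonnegative upstream gains require $x_i\ge0$, so we may assume $x_i\to x_i^*\in[0,\infty]$. The share of product $i$ in a market is at most $\min\{1,e^{L(1-x_i)}\}$, so $G_i^U/L$ is bounded. By~\eqref{eq:retail}, the retailer's profit per consumer solves $\ln\pi+\pi+1=V$. Thus $\pi/L\to z^+$ when $V/L\to z$, where $z^+\equiv\max\{z,0\}$, and the retailer's share tends to one if $z>0$. If scaled fees converge to $(x_1,x_2)$, then
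\[
\frac{G_1^D}{L}\to b(1-x_1)^++\big(\min\{x_2,1\}-x_1\big)^+,\qquad
\frac{G_2^D}{L}\to\big(\min\{x_1,1\}-x_2\big)^+.
\]

Divide all Nash products by $L$. The choice $x_1=1/2$ gives the first pair a product of at least $b/2$ in the limit, so $0<x_1^*<1$. The second pair's limiting product is $x_2^b(x_1^*-x_2)^{1-b}$ for $x_2<x_1^*$ and zero otherwise, so $x_2^*=bx_1^*$. Supplier 1 then loses the contested market, and the first pair's product tends to
\[
b\,(x_1^*)^b(1-x_1^*)^{1-b}.
\]
A fixed $x_1$ slightly below $bx_1^*$ wins both markets and gives a limit arbitrarily close to
\[
b\,(1+b)^b(x_1^*)^b(1-bx_1^*)^{1-b}.
\]
This is strictly larger, a contradiction. \qquad$\blacksquare$
\end{example}

\section{Conclusions\label{sec:conclusions}}

Models of vertical markets infer margins and predict counterfactual prices from the first-order conditions of a wholesale game. When firms anticipate retail competition, bargaining sets need not be convex, so these conditions require a justification.

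We provide one for logit demand and for nested logit demand with retailer nests. On every network, both the Nash-in-Nash model and the posted-price model have a pure-strategy equilibrium, and their first-order conditions are sufficient. When disagreement removes a product, the margins recovered from observed shares are unique and form an equilibrium of the fitted model.

Counterfactual equilibria can nevertheless be multiple, and existence can fail when a fee is shared across markets. Our example of multiplicity uses complementary inputs. We leave open whether equilibrium is unique when each product has a single supplier or when prices are posted, and which random-coefficient specifications preserve existence.

\appendix

\section{Proofs of Propositions}

We drop the supplier index when only one supplier is involved.

\subsection{Proof of Proposition \ref{prop:retail}\label{app:retail}}

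By~\eqref{eq:uniform}, a retailer's best response has a common margin $\mu_r$, so $I_r=V_r-\mu_r$. The derivative of $\mu_rS_r$ is $S_r[1-\mu_r(1-S_r)]$, which changes sign exactly once, from positive to negative. Margins therefore form an equilibrium if and only if $\mu_r=\phi(S_r)$ for all $r$. Combined with $S_r/S_0=e^{I_r}$, this is~\eqref{eq:retail}.

The map $S\mapsto Se^{\phi(S)}$ is an increasing bijection from $[0,1)$ onto $[0,\infty)$. Hence $S_r$ is a continuous increasing function of $S_0e^{V_r}$ that vanishes at zero. The adding-up condition then has exactly one solution $S_0$, which is continuous in $(e^{V_r})_r$ on the nonnegative orthant. Differentiating~\eqref{eq:retail} gives $dS_q=\tau_qS_q(dV_q+d\ln S_0)$ and $S_0\,d\ln S_0+\sum_qdS_q=0$, which yield~\eqref{eq:derivs}. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{prop:bound}\label{app:bound}}

Write $\Lambda\equiv\Lambda(\bs m+\bs c)\ge0$, $u_q\equiv\widetilde V_q-V_q$, $\Delta_q\equiv\widetilde S_q-S_q$, and $\ell\equiv\ln(\widetilde S_0/S_0)$.

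\textit{Step 1: Bounds on $\eta_q$.} Nonnegative fees imply $\kappa_q\le1$, so $\eta_q\le S_q$ for every $q$. By~\eqref{eq:eta}, $\sum_q\eta_q=S_0\Lambda\ge0$. Hence
\begin{equation}\label{eq:etalower}
\eta_q\ge-\sum_{p\ne q}\eta_p\ge-\sum_{p\ne q}S_p>-(1-S_q).
\end{equation}

\textit{Step 2: Earnings within a retailer.} We claim that, for every $q$,
\begin{equation}\label{eq:within}
\widetilde m_q-m_q\le-u_q+(1-\eta_q/S_q)(1-e^{-u_q}).
\end{equation}
For $q\notin\mathcal D$, both sides are zero. For $q\in\mathcal D$, the function $V_q$ is convex in the fees, with partial derivatives $-s_j/S_q$. Its tangent inequality at the new fees gives $\sum_{j\in\mathcal J_{fq}}(\widetilde s_j/\widetilde S_q)(\widetilde w_j-w_q)\le-u_q$. Therefore $\widetilde m_q-m_q\le-u_q+w_q(\widetilde\sigma_q-\sigma_q)$.

The fees on products outside $\mathcal J_{fq}$ are unchanged, so $1-\widetilde\sigma_q=(1-\sigma_q)e^{-u_q/\lambda_q}$. It follows that
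\[
w_q(\widetilde\sigma_q-\sigma_q)=(1-\kappa_q)\,\lambda_q\big(1-e^{-u_q/\lambda_q}\big)\le(1-\kappa_q)(1-e^{-u_q}).
\]
The inequality uses $\kappa_q\le1$ and the convexity bound $e^{-u}\le\lambda e^{-u/\lambda}+1-\lambda$. Since $\kappa_q=\eta_q/S_q$, this proves~\eqref{eq:within}.

\textit{Step 3: The contribution of one retailer.} By the definitions of $\eta_q$ and $\tau_q$,
\[
m_q+c_q=\Lambda+\eta_q/S_q+\eta_q\phi_q^2.
\]
The left-hand side of~\eqref{eq:bound} equals $\sum_q\widetilde S_q(\widetilde m_q-m_q)+\sum_q(m_q+c_q)\Delta_q$. By~\eqref{eq:within}, it is at most $\Lambda\sum_q\Delta_q+\sum_qT_q$, where
\[
T_q\equiv\widetilde S_q\big[-u_q+(1-\eta_q/S_q)(1-e^{-u_q})\big]+\big(\eta_q/S_q+\eta_q\phi_q^2\big)\Delta_q.
\]
Let $g_q\equiv e^{-u_q}\widetilde S_q/S_q$. Substituting for $u_q$,
\[
T_q=\big[\Delta_q-\widetilde S_q\ln(\widetilde S_q/S_q)\big]+\widetilde S_q\ln g_q-(S_q-\eta_q)(g_q-1)+\eta_q\phi_q^2\Delta_q.
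\]
The term in brackets is nonpositive, $S_q-\eta_q\ge0$, and $g_q-1\ge\ln g_q$. Hence
\[
T_q\le(\Delta_q+\eta_q)\ln g_q+\eta_q\phi_q^2\Delta_q.
\]
Equation~\eqref{eq:retail} gives $\ln g_q=\ell-(\widetilde\phi_q-\phi_q)$. Also $\widetilde\phi_q-\phi_q=\phi_q\widetilde\phi_q\Delta_q$, which implies
\[
\Delta_q(\widetilde\phi_q-\phi_q)=(1-S_q)B_q,\qquad
\widetilde\phi_q-\phi_q-\phi_q^2\Delta_q=B_q.
\]
Thus $T_q\le\ell(\Delta_q+\eta_q)-(1-S_q+\eta_q)B_q$.

\textit{Step 4: Adding up.} We have $\sum_q\Delta_q=-S_0(e^\ell-1)$ and $\sum_q\eta_q=S_0\Lambda$. Therefore
\[
\Lambda\sum_q\Delta_q+\ell\sum_q(\Delta_q+\eta_q)
=-S_0\big[\ell(e^\ell-1)+\Lambda(e^\ell-1-\ell)\big]\le0,
\]
and~\eqref{eq:bound} follows. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{prop:frontier}\label{app:frontier}}

Symbols without a retailer index refer to $r$. Define $\chi\equiv S^2/(1-S+S^2)$.

\textit{Step 1: Choice of subsidy.} If $f$ has a contract with $q$, then $\eta_q(\bs m)=\kappa_qS_q-N_q\le S_q$. Otherwise $m_q=0$ and $\eta_q(\bs m)\le0$. The argument for~\eqref{eq:etalower} therefore gives $\eta_r(\bs m)>-(1-S)$, that is,
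\begin{equation}\label{eq:Nupper}
N<1-S+\kappa S.
\end{equation}
Set $c_r=N/[\tau S(1-\omega)]=\phi^2N/\psi\ge0$, and $c_q=0$ for $q\ne r$. Then
\[
\eta_r(\bs m+\bs c)=\eta_r(\bs m)+N=\kappa S,\qquad
\eta_q(\bs m+\bs c)=\eta_q(\bs m)-\tau_qS_q\omega c_r\le S_q\quad(q\ne r).
\]
Proposition~\ref{prop:bound} applies with $\mathcal D=\{r\}$. Dropping the terms for $q\ne r$ and using~\eqref{eq:Nupper},
\begin{equation}\label{eq:step1}
\widetilde\Pi-\Pi\le-\frac{N}{\psi}\Big[\phi^2(\widetilde S-S)+\psi B\Big].
\end{equation}

\textit{Step 2: A lower bound on $\psi$.} The function $\tau(\cdot)$ is decreasing and at most one, and $S_q\le1-S$ for $q\ne r$. Its value at $1-S$ is $\chi$. Hence $S_0+\sum_{q\ne r}\tau_qS_q\ge\chi\,(1-S)$, and
\[
\frac{1-\omega}{\omega}\ge\frac{\chi\,(1-S)}{\tau S}=\frac{S}{1-S}.
\]
Thus $1-\omega\ge S$. Since $\phi^2\tau S=S/(1-S+S^2)$, we obtain $\psi\ge\chi$.

\textit{Step 3: Comparison with the logarithm.} Let $t\equiv(\widetilde\pi-\pi)/\phi$. Then $\widetilde\pi/\pi=1+t/S$, so $t>-S$, and $\widetilde\phi=\phi\cdot(1+t)$. It follows that $\phi^2(\widetilde S-S)=\phi\,t/(1+t)$ and $B=\phi\,t^2/(1+t)$. By~\eqref{eq:step1} and Step 2,
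\[
\widetilde\Pi-\Pi\le-\frac N\psi\,\phi\,\frac{t+\chi t^2}{1+t}.
\]
Since $\pi=S\phi$, it remains to show that
\[
H(t)\equiv\frac{t+\chi t^2}{1+t}-S\ln\Big(1+\frac tS\Big)\ge0\qquad\text{for }t>-S.
\]
We have $H(0)=0$. Writing $z=1+t$,
\[
H'(t)=t\left[\frac1{S+t}-\frac{(1-\chi)(2+t)}{(1+t)^2}\right]
=t\;\frac{S^2z^2-S(1-S)z+(1-S)^2}{(1-S+S^2)(S+t)z^2}.
\]
The last numerator has the form $x^2-xy+y^2$ with $y>0$, so it is positive. Thus $H'$ has the sign of $t$, and $H\ge0$. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{prop:foc}\label{app:foc}}

We begin with three properties of the gains from trade. Disagreement with $r$ leaves $m_q$ unchanged for $q\ne r$, so
\begin{equation}\label{eq:GU}
G^U_r=S_rm_r-\sum_{q\ne r}m_q\,(S_q^{\dd}-S_q).
\end{equation}
For the retailers, disagreement is the same as fees $w_{fj}=d_{fj}$. Let $\bar d\in(0,\infty]$ be the uniform equivalent of these fees. Under a uniform fee $w_r$, the gain $G_r^D$ has the sign of $\bar d-w_r$.

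\begin{lemma}\label{lem:gains}
Fix a contract $(f,r)$.
\begin{itemize}
\item[a.] If $G^D_r\le0$, then $S_q^{\dd}\le S_q$ for all $q\ne r$. If $G^D_r\ge0$, then $S_q^{\dd}\ge S_q$ for all $q\ne r$, and $\sum_{q\ne r}(S_q^{\dd}-S_q)<\sigma_rS_r$.
\item[b.] If both gains are nonnegative in every contract of $f$, then $\bs m\ge\bs0$.
\item[c.] If $m_q\ge0$ for all $q\ne r$, some uniform fee in contract $(f,r)$ makes both of its gains strictly positive. \qquad$\blacksquare$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The gain $G_r^D$ has the sign of $V_r-V_r^{\dd}$. By~\eqref{eq:derivs}, the outside share and all rival shares strictly decrease in $V_r$. This gives the comparisons of shares, and the last inequality when $G_r^D=0$. Suppose $G_r^D>0$. Products outside $\mathcal J_{fr}$ are unaffected by disagreement, so $V_r^{\dd}-V_r\ge\lambda_r\ln(1-\sigma_r)\ge\ln(1-\sigma_r)$. Since $\partial\ln S_r/\partial V_r\le1$, we have $S_r^{\dd}\ge(1-\sigma_r)S_r$, which is trivial if $\sigma_r=1$. Retailer $r$ thus loses at most $\sigma_rS_r$, and a positive part of this goes to the outside option.

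(b) Suppose the smallest $m_q$ is negative and is attained at $r$. By~\eqref{eq:GU} and part (a), $G^U_r\le m_r\big[S_r-\sum_{q\ne r}(S_q^{\dd}-S_q)\big]<0$, a contradiction.

(c) If $\bar d<\infty$, the fee $\bar d$ gives $G_r^D=0$ and $G_r^U=\sigma_rS_r\bar d>0$. A slightly lower fee makes both gains positive. If $\bar d=\infty$, then $G_r^D>0$ at every fee. By~\eqref{eq:GU} and part (a), $G_r^U>0$ at any positive fee exceeding all $m_q$ with $q\ne r$.
\end{proof}

\textit{Necessity.} In an equilibrium, parts (b) and (c) show that every pair can attain a positive Nash product. Both gains are therefore positive. By~\eqref{eq:uniform}, replacing non-uniform fees by their uniform equivalent leaves $V_r$ and $G_r^D$ unchanged and strictly raises $G^U_r$. Fees are thus uniform, and~\eqref{eq:foc} is the first-order condition at an interior maximum.

\textit{Sufficiency.} Fees are nonnegative by part (b), and~\eqref{eq:foc} gives $N_q>0$ in every contract. Proposition~\ref{prop:frontier} therefore applies. Consider a change in contract $(f,r)$ after which both gains are positive; any other feasible change gives a Nash product of zero. Using $\ln x\le x-1$, then~\eqref{eq:frontier}, and then~\eqref{eq:foc},
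\[
b\ln\frac{\widetilde G^U}{G^U}\le\frac{b\,(\widetilde\Pi-\Pi)}{G^U}
\le-\frac{bN\pi}{\psi G^U}\ln\frac{\widetilde\pi}{\pi}
=-\frac{1-b}{\alpha}\ln\frac{\widetilde\pi}{\pi},
\]
where $\alpha\equiv G^D/\pi$. The retailer's disagreement profit is nonnegative, so $\alpha\in(0,1]$. Since $\widetilde\pi/\pi=1-\alpha+\alpha\widetilde G^D/G^D$, concavity of the logarithm gives $\ln(\widetilde\pi/\pi)\ge\alpha\ln(\widetilde G^D/G^D)$. Hence
\[
b\ln\frac{\widetilde G^U}{G^U}+(1-b)\ln\frac{\widetilde G^D}{G^D}\le0.\qquad\blacksquare
\]

\subsection{Proof of Proposition \ref{prop:existence}\label{app:existence}}

We use the Poincar\'e--Miranda theorem \citep{kulpa}: a continuous map $F:[0,M]^k\to\mathbb R^k$ has a zero if each $F_i$ is nonnegative on the face $x_i=0$ and nonpositive on the face $x_i=M$.

Let $V_r^{\circ}$ be the value of $V_r$ at zero fees. At nonnegative fees, $S_r/S_0\le e^{V_r^{\circ}}$, so $S_0\ge\underline S\equiv(1+\sum_re^{V_r^{\circ}})^{-1}$. Choose $M>\underline S^{-3}$. On the box of uniform fees in $[0,M]$, define the continuous functions
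\[
F_{fr}\equiv b_{fr}N_{fr}\,(G^D_{fr})^+-(1-b_{fr})\,\psi_r\,(G^U_{fr})^+.
\]

\textit{Step 1: Lower face.} If $w_{fr}=0$, then $\kappa_r=1$ and $m_r=0$, so $N_r\ge S_r>0$. Also $G_r^D>0$, and $G_r^U\le0$ by~\eqref{eq:GU} and Lemma~\ref{lem:gains}(a). Thus $F_{fr}>0$.

\textit{Step 2: Upper face.} If $w_{fr}=M$, then $m_q\le M$ for all $q$, so $\Lambda(\bs m)\le(1-S_0)M$ by~\eqref{eq:eta}. Using $1/\lambda_r\ge1\ge\tau_r\ge S_0^2$,
\begin{equation}\label{eq:upperface}
\frac{N_r}{S_r}=1-\frac{(1-\sigma_r)M}{\lambda_r}-\tau_r\sigma_rM+\tau_r\Lambda(\bs m)\le1-\tau_rS_0M<0.
\end{equation}
Thus $F_{fr}\le0$, and $F$ has a zero in the box.

\textit{Step 3: Downstream gains at the zero.} Suppose $G_{fr}^D\le0$. Then $w_{fr}\ge\bar d>0$, and~\eqref{eq:GU} with Lemma~\ref{lem:gains}(a) gives $G^U_{fr}>0$. This makes $F_{fr}<0$, a contradiction. Hence $G^D_{fr}>0$ in every contract, and $F=0$ implies $N_{fr}\ge0$ in every contract.

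\textit{Step 4: Upstream gains at the zero.} Suppose $G^U_{fr}\le0$. Then $F_{fr}=0$ forces $N_{fr}=0$. By Step 3, Proposition~\ref{prop:frontier} applies and shows that no change in this contract raises $\Pi_f$. But Lemma~\ref{lem:gains}(c) provides a fee with a positive upstream gain, a contradiction.

All gains are therefore positive and~\eqref{eq:foc} holds. By Proposition~\ref{prop:foc}, the zero is an equilibrium. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{prop:posted}\label{app:posted}}

By~\eqref{eq:uniform} and~\eqref{eq:N}, equilibrium fees are uniform and satisfy $N_{fr}=0$. Conversely, take a uniform profile with $N_{fr}=0$ in every contract. Suppose a supplier's smallest $m_q$ is negative and is attained at $r$. Then $\kappa_r\ge1$ and $\Lambda(\bs m)\ge m_r\sum_q\omega_q>m_r$, so $N_r>0$, a contradiction. Fees are thus nonnegative.

Let $\mathcal D$ contain all retailers served by $f$. Then $\eta_q(\bs m)=\kappa_qS_q$ for $q\in\mathcal D$, and $\eta_q(\bs m)\le0$ otherwise. Proposition~\ref{prop:bound} with $\bs c=\bs0$ shows that no joint change in $f$'s fees is profitable.

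Finally, Steps 1 and 2 of Appendix~\ref{app:existence} show that $N_{fr}$ is positive on its lower face and negative on its upper face. The Poincar\'e--Miranda theorem gives a profile at which all $N_{fr}$ vanish. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{prop:inversion}\label{app:inversion}}

By~\eqref{eq:demand} and Proposition~\ref{prop:retail}, fees $\bs w$ produce the shares $\bs s$ if and only if $\bs v$ is given by~\eqref{eq:v}. Let $\bs v$ vary with the uniform fees in this way. Then $S_r$, $\sigma_{fr}$, and $V_r$ are fixed. So is $V_r^{\dd}=V_r+\lambda_r\ln(1-\sigma_{fr})$, and hence so are the disagreement shares and $G^D_{fr}>0$. By~\eqref{eq:N} and~\eqref{eq:GU}, equations~\eqref{eq:foc} are linear in the fees.

\textit{Nonsingularity.} Suppose $\bs z\ne\bs0$ solves the homogeneous system. Changing its sign if needed, pick a contract with $z_{fr}=\|\bs z\|_\infty>0$. As in~\eqref{eq:upperface}, the linear part of $N_{fr}$ at $\bs z$ is at most $-\tau_rS_rS_0z_{fr}<0$. By~\eqref{eq:GU} and Lemma~\ref{lem:gains}(a), the value of $G^U_{fr}$ at $\bs z$ is positive. The two sides of the homogeneous equation have opposite signs, a contradiction.

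\textit{Equilibrium.} Apply the argument of Appendix~\ref{app:existence} with $\bs v$ given by~\eqref{eq:v} and $\underline S=S_0$. The map $F$ is still continuous, and Steps 1 and 2 hold at each point of the faces, so $F$ has a zero. Now hold $\bs v$ at its value at that zero. Steps 3 and 4 show that the zero is an equilibrium under this $\bs v$. It therefore solves~\eqref{eq:foc} and equals the unique solution of the linear system. By Proposition~\ref{prop:foc}, every equilibrium with shares $\bs s$ solves the same system, so the pair $(\bs w,\bs v)$ is unique. \qquad$\blacksquare$

\end{document}
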